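\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Ind}{Ind}
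\DeclareMathOperator{\av}{av}

\title{Congruence subgroup growth over generic number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Goldfeld, Lubotzky, and Pyber on the number $C_n$ of congruence subgroups of index at most $n$ in an arithmetic Chevalley group, over every number field $k$ of degree $d$ whose Galois closure has group $S_d$ or $A_d$. For example, for all such $k$ and all $m\ge 2$,
\[
\lim_{n\to\infty}\frac{\log C_n(\SL_m(\cO_k))}{(\log n)^2/\log\log n}=\frac{(\sqrt{m(m+2)}-m)^2}{4m^2}.
\]
When $m\le 6$, the same formula holds over every field of prime degree. Earlier proofs in this generality required the generalized Riemann hypothesis. We use instead the recently established zero-free half-plane for Hecke $L$-functions and the Poisson--Dirichlet law for shifted primes.
\end{abstract}

\maketitle

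\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $k$ be a number field, and let $S$ be a finite set of places of $k$ containing the archimedean ones. Let $G$ be a connected, simply connected, absolutely almost simple matrix group over $k$ for which $\prod_{v\in S}G(k_v)$ is noncompact, and put $\Gamma=G(\cO_S)$. Write $C_n(\Gamma)$ for the number of congruence subgroups of $\Gamma$ of index at most $n$, and set
\begin{equation*}
\alpha_-(\Gamma)\coloneqq\liminf_{n\to\infty}\frac{\log C_n(\Gamma)}{(\log n)^2/\log\log n},\qquad
\alpha_+(\Gamma)\coloneqq\limsup_{n\to\infty}\frac{\log C_n(\Gamma)}{(\log n)^2/\log\log n}.
\end{equation*}
Both numbers are positive and finite, by work of Lubotzky \cite{Lub95} (see \cite[Theorem~1]{GLP04}). He asked whether they coincide and what their values are.

Goldfeld, Lubotzky, and Pyber \cite{GLP04} showed that both equal $(3-2\sqrt2)/4$ when $\Gamma=\SL_2(\Z)$, and they predicted that the answer always depends on the root system alone. Let $R\ge1$ be the number of positive roots of $G$ divided by its absolute rank, and define
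\begin{equation}\label{eq:gamma}
\rho_G\coloneqq\sqrt{R(R+1)}-R,\qquad \gamma(G)\coloneqq\frac{\rho_G^2}{4R^2}.
\end{equation}
As $R$ increases from $1$ to $\infty$, the number $\rho_G$ increases from $\sqrt2-1$ to $1/2$.

\begin{conj*}[Goldfeld--Lubotzky--Pyber]
If $G$ is a Chevalley group, then for every number field $k$,
\begin{equation}\label{eq:GLP}
\alpha_-(\Gamma)=\alpha_+(\Gamma)=\gamma(G).
\end{equation}
\end{conj*}

Lubotzky and Nikolov \cite[Theorem~2A]{LN04} established the upper bound
\begin{equation}\label{eq:LN}
\alpha_+(\Gamma)\le\gamma(G)
\end{equation}
for all $G$ and $k$, whether or not $G$ is split. The matching lower bound was proved in \cite{GLP04,LN04} under the generalized Riemann hypothesis (GRH). To describe what those papers obtain without GRH, let $k'$ be the smallest Galois extension of $k$ over which $G$ is an inner form of a split group, and let $K$ be the Galois closure of $k'/\Q$. Thus $k'=k$ for a Chevalley group. By \cite[Theorem~2B]{LN04}, the formula \eqref{eq:GLP} holds whenever
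\begin{equation}\label{eq:known}
\Gal(K/\Q)\text{ has an abelian subgroup of index at most }4,\quad\text{or}\quad[K:\Q]<42.
\end{equation}
Either condition forces $\Gal(K/\Q)$ to be solvable. For general $K$, \cite[Theorem~4.3]{GLP04} leads to $\alpha_-(\Gamma)\gg\gamma(G)/d^*$, where $d^*$ is the least index of an abelian subgroup of $\Gal(K/\Q)$.

The obstacle is a question about primes. The lower bound needs a modulus $q=x^{\rho_G+o(1)}$ together with $x^{1-o(1)}/q$ primes $p\le x$ that are congruent to $1$ modulo $q$ and have a prime factor of degree one in $k'$. Under \eqref{eq:known}, these are supplied by the Bombieri--Vinogradov theorem of Murty and Murty \cite{MM87}, whose level of distribution deteriorates as the Galois group grows. This year OpenAI \cite{OAI26a} proved that Dirichlet $L$-functions have no zeros with real part above $7/8$, and Liu \cite{Liu26} extended the zero-free half-plane to Hecke $L$-functions over all number fields. This controls moduli up to about $x^{1/8}$ for every field, whereas the conjecture calls for moduli larger than $x^{0.414}$.

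We show that this gap can be crossed when enough primes are available. Let $\delta(k')$ be the density of the rational primes with a prime factor of degree one in $k'$. Equivalently, $\delta(k')$ is the proportion of elements of $\Gal(K/\Q)$ that fix at least one embedding of $k'$ in $K$. With $y_+=\max(y,0)$, put
\begin{equation}\label{eq:beta}
\beta(\rho)\coloneqq\log\frac{7}{8(1-\rho)}+\frac{14}{9}\Big(\frac{24\rho-10}{7}\Big)_+^3+4\Big(1-\frac{16\rho}{7}\Big)_+^2.
\end{equation}

\begin{thm}\label{thm:main}
If $\delta(k')>\beta(\rho_G)$, then $\alpha_-(\Gamma)=\alpha_+(\Gamma)=\gamma(G)$. The threshold satisfies
\begin{equation}\label{eq:numerics}
\beta(\rho_G)<\begin{cases}0.413&\text{if }R=1,\\ 0.498&\text{if }R\le3,\\ 0.596&\text{for all }R.\end{cases}
\end{equation}
\end{thm}

\begin{remark}
The proof assumes no unproved hypothesis, but it quotes two theorems that are at present available as preprints: Liu's half-plane, and OpenAI's Poisson--Dirichlet law for the prime factors of $p-1$ \cite{OAI26b}. We use them only in the forms recorded in Theorems~\ref{thm:QRH} and~\ref{thm:PD}.
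\end{remark}

Our argument makes no attempt to equidistribute a Chebotarev set to moduli near $x^{1/2}$. We restrict to primes for which $p-1$ has a very smooth divisor $r$ slightly below $x^{1/8}$. Among these, the primes with no factor of degree one in $k'$ make up a proportion of at most $1-\delta(k')+o(1)$, and this upper bound is all that we need to know about $k'$. Any divisor of $(p-1)/r$ between $x^{\rho-1/8}$ and $x^{\rho}$ can be enlarged, using prime factors of $r$, to a divisor of $p-1$ very close to $x^\rho$. We show that the proportion of primes lacking such a divisor is at most $\beta(\rho)+o(1)$. If $\delta(k')>\beta(\rho)$, a positive proportion of the primes escapes both exceptional sets.

Moduli built from many small primes are a familiar device in the study of smooth shifted primes, as in Baker and Harman \cite{BH98}. Ford \cite{For08} and Koukoulopoulos \cite{Kou10} estimated the number of shifted primes with a divisor in a given interval, and Haddad \cite{Had25} treated the analogous count for integers through the Poisson--Dirichlet distribution. For our purposes an order of magnitude would not suffice, since the constant has to be compared with $\delta(k')$. The passage from primes to subgroups is the construction of \cite{GLP04}.

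About $63\%$ of the permutations in a large symmetric group have a fixed point, so Theorem~\ref{thm:main} applies to generic fields of every degree.

\begin{thm}\label{thm:generic}
Let $k$ have degree $d$, and let $H\subseteq S_d$ be the Galois group of its Galois closure. Let $G$ be a Chevalley group over $k$, or any inner form of one. Then \eqref{eq:GLP} holds in each of the following cases.
\begin{enumerate}
\item $H=S_d$ or $H=A_d$, and $G$ has arbitrary type.
\item $d$ is prime or $H$ is doubly transitive, and $G$ has type $A_1,\dots,A_5$, $B_2$, $B_3$, $C_3$, $D_4$, or $G_2$.
\end{enumerate}
\end{thm}

By van der Waerden's theorem \cite{vdW36}, part (a) covers the fields defined by almost all monic integer polynomials of any fixed degree, ordered by height. In the presence of the congruence subgroup property it counts all subgroups of finite index. Let $s_n(\Gamma)$ be the number of subgroups of $\Gamma$ of index at most $n$.

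\begin{cor}\label{cor:SL}
Let $k$ be a field of degree $d\ge2$ with a real embedding, whose Galois closure has group $S_d$ or $A_d$. For every $m\ge2$,
\begin{equation*}
\lim_{n\to\infty}\frac{\log s_n(\SL_m(\cO_k))}{(\log n)^2/\log\log n}=\frac{(\sqrt{m(m+2)}-m)^2}{4m^2}.
\end{equation*}
\end{cor}

We do not prove the conjecture for every field. If $k'/\Q$ is Galois, for instance, then $\delta(k')=1/[k':\Q]$ is usually far below the threshold. For arbitrary fields we have the following weaker statements.

\begin{thm}\label{thm:all}
Keep the notation above.
\begin{enumerate}
\item For all $G$ and $k$, we have $\alpha_-(\Gamma)\ge\frac{7}{16}\gamma(G)$.
\item Fix a root system and an integer $N\ge6$. There is a finite set $\cE$ of nonabelian Galois extensions of $\Q$ with the following property. If $G$ has the given root system, $[K:\Q]\le N$, and $K$ contains no member of $\cE$, then $\alpha_+(\Gamma)=\gamma(G)$.
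\end{enumerate}
\end{thm}

Part (a) is what results from inserting Liu's theorem directly into \cite{GLP04}, and we include it for comparison. Part (b) uses neither of the two preprints. It rests on the principle that one bounded function can correlate with only a few orthogonal characters; see \cite{BGS13} for its use with multiplicative functions. If every proper quotient of a finite group is abelian, as for simple groups and for $S_d$ with $d\ge5$, then (b) determines $\alpha_+(\Gamma)$ for all but finitely many $K$ with that Galois group, outer forms included.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and collects the analytic and probabilistic inputs. In Section~\ref{sec:reduce}, we derive Theorem~\ref{thm:main} from a statement about divisors of $p-1$ for $p$ in a Chebotarev set. Section~\ref{sec:sums} bounds the probability that the subsums of a random partition miss an interval of length $1/7$, and Section~\ref{sec:weights} transfers this bound to the primes. Theorem~\ref{thm:generic} and Corollary~\ref{cor:SL} are proved in Section~\ref{sec:generic}, and Theorem~\ref{thm:all} in Section~\ref{sec:all}.

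\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The letters $p$ and $\ell$ denote rational primes, and $\pi(x)$ counts the primes up to $x$. Limits are taken as $x\to\infty$, with all fields, groups, and other parameters fixed. Implied constants may depend on these data. For a finite Galois extension $M/\Q$ with discriminant $D_M$, we adopt the following conventions.
\begin{itemize}
\item If $\psi$ is a class function on $\Gal(M/\Q)$, then $\av(\psi)$ is its mean value. We write $\psi(p)$ for its value on the Frobenius class of $p$, with $\psi(p)=0$ when $p\mid D_M$.
\item A \emph{Chebotarev set} consists of the primes $p\nmid D_M$ whose Frobenius class lies in a given union of conjugacy classes.
\end{itemize}
For $0<\rho<1$ and $\epsilon>0$, we define
\begin{equation*}
\cD(x;\rho,\epsilon)\coloneqq\{p\le x : p-1\text{ has a divisor in }(x^{\rho-\epsilon},x^{\rho+\epsilon})\}.
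\end{equation*}

\subsection{Chebotarev sets in progressions}
We say that a class function $\psi$ on $\Gal(M/\Q)$ has \emph{level $\theta$} if, for every $\theta'<\theta$,
\begin{equation}\label{eq:level}
\sum_{\substack{r\le x^{\theta'}\\ (r,D_M)=1}}\Big|\sum_{\substack{p\le x\\ p\equiv1\ (\mathrm{mod}\ r)}}\psi(p)-\av(\psi)\frac{\pi(x)}{\varphi(r)}\Big|=o(\pi(x)).
\end{equation}
Murty and Murty \cite{MM87} (see also \cite[\S4]{GLP04}) proved that if a conjugacy class meets an abelian subgroup of index $e$, then its indicator function has level $1/\max(2,e-2)$. Every class meets a cyclic subgroup, so linearity gives the following.

\begin{lem}[Murty--Murty]\label{lem:MM}
Every class function on $\Gal(M/\Q)$ has level $1/\max(2,[M:\Q])$. If $M/\Q$ is abelian, then every class function has level $1/2$.
\end{lem}

The next result was proved over $\Q$ and $\Q(\sqrt{-3})$ in \cite{OAI26a}. For arbitrary fields we quote it from \cite[Theorem~17.1]{Liu26}.

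\begin{thm}[OpenAI, Liu]\label{thm:QRH}
The $L$-function of a Hecke character of finite order over a number field has no zeros in the half-plane $\Re(s)>7/8$.
\end{thm}

We need a standard consequence, obtained by the method of Lagarias and Odlyzko \cite{LO77}; see also \cite{FSW26}.

\begin{lem}\label{lem:eighth}
Every class function on $\Gal(M/\Q)$ has level $1/8$.
\end{lem}

\begin{proof}
By Artin's induction theorem and linearity, we may assume that $\psi=\Ind\xi$, where $\xi$ is a one-dimensional character of a subgroup $A$. Let $E=M^A$, let $(r,D_M)=1$, and let $\chi$ be a Dirichlet character modulo $r$. The Artin $L$-function of $\psi\otimes\chi$ is the $L$-function of the primitive Hecke character of $E$ that induces $\xi\cdot(\chi\circ\mathrm{N}_{E/\Q})$. Its conductor has norm $O(r^{[E:\Q]})$. Since $M\cap\Q(\zeta_r)=\Q$, we have $\Gal(M(\zeta_r)/E)=A\times(\Z/r\Z)^\times$. There is therefore a pole at $s=1$ exactly when both $\xi$ and $\chi$ are trivial. Moreover, $\av(\psi)$ equals $1$ if $\xi$ is trivial and $0$ otherwise.

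By Theorem~\ref{thm:QRH} and the functional equation, all nontrivial zeros have real part in $[1/8,7/8]$. There are $O(\log(r(|T|+2)))$ of them with imaginary part in $[T,T+1]$. The explicit formula, truncated at height $x$, now gives
\begin{equation*}
\sum_{p\le x}\psi(p)\chi(p)\log p=\one_{\chi=\chi_0}\av(\psi)\,x+O\big(x^{7/8}(\log rx)^2\big),\qquad x\ge2,
\end{equation*}
uniformly in $r$ and $\chi$. By partial summation and orthogonality,
\begin{equation*}
\sum_{\substack{p\le x\\ p\equiv1\ (\mathrm{mod}\ r)}}\psi(p)=\av(\psi)\frac{\Li(x)}{\varphi(r)}+O\big(x^{7/8}(\log rx)^2\big).
\end{equation*}
The case $M=\Q$, $r=1$ allows us to replace $\Li(x)$ by $\pi(x)$. Summing over $r\le x^{\theta'}$ proves \eqref{eq:level} for $\theta'<1/8$.
\end{proof}

\subsection{The Poisson--Dirichlet distribution}
Let $\Delta$ be the space of sequences $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of nonnegative numbers with sum at most $1$, with the product topology. We call the $\lambda_i$ the \emph{parts} of $\lambda$. A \emph{subsum} is the sum of the parts over a finite set of indices. The Poisson--Dirichlet distribution with parameter $1$ is the law on $\Delta$ of the decreasing rearrangement of
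\[
U_1,\quad(1-U_1)U_2,\quad(1-U_1)(1-U_2)U_3,\quad\dots,
\]
where the $U_i$ are independent and uniform on $[0,1]$. The symbols $\Prob$ and $\Ex$ always refer to this law, under which $\sum_i\lambda_i=1$ almost surely.

Suppose that the index $i$ is selected with probability $\lambda_i$. Then the selected part is uniform on $[0,1]$, and the remaining parts, divided by their sum, form an independent Poisson--Dirichlet sequence \cite[Chapter~9]{Kin93}. This has the following well-known consequence.

\begin{lem}\label{lem:Palm}
Let $J\ge1$, and let $\Psi\ge0$ be measurable on $[0,1]^J\times\Delta$. Write $\lambda^{(i_1,\dots,i_J)}$ for $\lambda$ with the indicated parts deleted, and put $T=t_1+\dots+t_J$. Then
\begin{equation*}
\Ex\sum_{\substack{i_1,\dots,i_J\\ \textup{distinct}}}\Psi\big(\lambda_{i_1},\dots,\lambda_{i_J};\lambda^{(i_1,\dots,i_J)}\big)
=\int_{\substack{t_j>0\\ T<1}}\Ex\,\Psi\big(t_1,\dots,t_J;(1-T)\lambda\big)\,\frac{dt_1\cdots dt_J}{t_1\cdots t_J}.
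\end{equation*}
\end{lem}

\begin{proof}
For $J=1$, apply the selection property to the function $\Psi(t;\,\cdot\,)/t$. The general case follows by deleting one part at a time, because the measure $dt/t$ is invariant under scaling.
\end{proof}

For $3\le p\le x$, write $p-1=\ell_1\ell_2\cdots\ell_n$ with $\ell_1\ge\dots\ge\ell_n$, and define
\begin{equation*}
\lambda(p)\coloneqq\Big(\frac{\log\ell_1}{\log x},\dots,\frac{\log\ell_n}{\log x},0,0,\dots\Big)\in\Delta.
\end{equation*}

\begin{thm}[OpenAI \cite{OAI26b}]\label{thm:PD}
If $p$ is chosen uniformly from the primes in $[3,x]$, then $\lambda(p)$ converges in distribution to the Poisson--Dirichlet distribution with parameter $1$.
\end{thm}

In \cite{OAI26b}, the logarithms are divided by $\log(p-1)$, and the convergence is that of all finite-dimensional distributions. The two formulations are equivalent, since $\log(p-1)/\log x\to1$ in probability and $\Delta$ carries the product topology.

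\section{Reduction to divisors of shifted primes}\label{sec:reduce}

The arithmetic content of Theorem~\ref{thm:main} is the following proposition, whose proof occupies Sections~\ref{sec:sums} and~\ref{sec:weights}.

\begin{prop}\label{prop:primes}
Let $1/4\le\rho\le1/2$, and let $\cP$ be a Chebotarev set of density $\delta>\beta(\rho)$. For every $\epsilon>0$,
\begin{equation*}
\liminf_{x\to\infty}\frac{\#(\cP\cap\cD(x;\rho,\epsilon))}{\pi(x)}>0.
\end{equation*}
\end{prop}

Let $\cP_\Gamma$ be the set of primes that are unramified in $K$ and have a prime factor of degree one in $k'$. It is a Chebotarev set of density $\delta(k')$, and it contains the primes that split completely in $K$. Define
\begin{equation*}
Q(\sigma,\rho)\coloneqq\frac{\sigma(1-\sigma)\rho(1-\rho)}{(R+\sigma\rho)^2}.
\end{equation*}
From \eqref{eq:gamma} we have $\rho_G^2+2R\rho_G=R$. Hence $R+\rho_G^2=2R(1-\rho_G)$, and
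\begin{equation}\label{eq:optimum}
Q(\rho_G,\rho_G)=\gamma(G)=\frac{1}{16(R+\rho_G/2)^2}.
\end{equation}
The next lemma is the construction of \cite[\S\S3--4]{GLP04}, extended to nonsplit groups in \cite{LN04}. We give the details because our moduli are composite and we have no asymptotic formula for the primes involved.

\begin{lem}\label{lem:construction}
Let $0<\rho,\sigma<1$, and consider the inequality
\begin{equation}\label{eq:many}
\#(\cP_\Gamma\cap\cD(x;\rho,\epsilon))\ge x^{1-\epsilon}.
\end{equation}
\begin{enumerate}
\item If for each $\epsilon>0$ it holds for all large $x$, then $\alpha_-(\Gamma)\ge Q(\sigma,\rho)$.
\item If for each $\epsilon>0$ it holds for an unbounded set of $x$, then $\alpha_+(\Gamma)\ge Q(\sigma,\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu$ be the absolute rank of $G$. Take $0<\epsilon<\min(\rho,(1-\rho)/2)$, set $\tau=1-\rho-2\epsilon$, and let $x$ be a large number satisfying \eqref{eq:many}. By the pigeonhole principle, there are an integer $q\in(x^{\rho-\epsilon},x^{\rho+\epsilon})$ and $t=\lfloor x^\tau\rfloor$ distinct primes $p_1,\dots,p_t\le x$ in $\cP_\Gamma$ with $p_i\equiv1\pmod q$. All of them exceed $x^{\rho-\epsilon}$, so they avoid any fixed finite set.

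Choose a prime of $k'$ of degree one over $p_i$, and let $\mathfrak p_i$ be the prime of $k$ below it. Then $k_{\mathfrak p_i}=\Q_{p_i}$ contains $k'$, so $G$ is an inner form over this field. At all but finitely many places, $G$ is quasi-split and has good reduction. Thus $G$ splits over $k_{\mathfrak p_i}$, and its reduction is the split group over $\F_{p_i}$. By strong approximation \cite[Theorem~7.12]{PR94}, the reduction map
\begin{equation*}
\Gamma\longrightarrow\prod_{i=1}^tG(\F_{p_i})
\end{equation*}
is surjective. Let $B_i$ be a Borel subgroup of $G(\F_{p_i})$. By the Bruhat decomposition its index is at most $c\,p_i^{R\nu}$, where $c$ is the order of the Weyl group. Since $B_i$ maps onto $(\F_{p_i}^\times)^\nu$, the product $\prod_iB_i$ maps onto $(\Z/q\Z)^{\nu t}$.

Put $j=\lfloor\sigma\nu t\rfloor$. The graphs of the homomorphisms $(\Z/q\Z)^{\nu t-j}\to(\Z/q\Z)^j$ are $q^{j(\nu t-j)}$ distinct subgroups of $(\Z/q\Z)^{\nu t}$, each of index $q^j$. Their preimages in $\Gamma$ are distinct congruence subgroups of index at most
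\begin{equation*}
c^tx^{R\nu t}q^j\le n(x)\coloneqq\exp(A\nu x^\tau\log x),\qquad A\coloneqq R+\sigma(\rho+\epsilon)+\epsilon.
\end{equation*}
We allow real $n$ in the definition of $C_n(\Gamma)$, which does not affect $\alpha_\pm(\Gamma)$. Then
\begin{align*}
\log C_{n(x)}(\Gamma)&\ge(1+o(1))\,\sigma(1-\sigma)(\rho-\epsilon)\,\nu^2x^{2\tau}\log x,\\
\frac{(\log n(x))^2}{\log\log n(x)}&=(1+o(1))\,\frac{A^2}{\tau}\,\nu^2x^{2\tau}\log x.
\end{align*}
The ratio of the left-hand sides is at least $\sigma(1-\sigma)(\rho-\epsilon)\tau/A^2+o(1)$, and the main term tends to $Q(\sigma,\rho)$ as $\epsilon\to0$. This proves (b). Since $n(x)$ increases continuously to infinity, every large $n$ has the form $n(x)$, and (a) follows as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\delta(k')>\beta(\rho_G)$, then Proposition~\ref{prop:primes} verifies the hypothesis of Lemma~\ref{lem:construction}(a) with $\rho=\rho_G$. Taking $\sigma=\rho_G$ and using \eqref{eq:optimum}, we get $\alpha_-(\Gamma)\ge\gamma(G)$. Together with \eqref{eq:LN}, this is \eqref{eq:GLP}.

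It remains to check \eqref{eq:numerics}. The values $R=1$ and $R=3$ correspond to $\rho_G=\sqrt2-1$ and $\rho_G=2\sqrt3-3$. Evaluating the three terms of \eqref{eq:beta} in turn, we find
\begin{align*}
\beta(\sqrt2-1)&<0.4013+0+0.0114<0.413,\\
\beta(2\sqrt3-3)&<0.4903+0.0067+0<0.498,\\
\beta(1/2)&<0.5597+0.0363+0=0.596.
\end{align*}
The first two terms of \eqref{eq:beta} are nondecreasing in $\rho$. The third is nonincreasing and vanishes for $\rho\ge7/16$. Hence $\beta$ increases on $[7/16,1/2]$, while on $[\sqrt2-1,7/16]$ it is at most
\[
\log\tfrac{14}{9}+\tfrac{14}{9}\cdot14^{-3}+0.0114<0.46.\qedhere
\]
\end{proof}

\section{Subsums of a random partition}\label{sec:sums}

Here we bound the probability that a Poisson--Dirichlet sequence has no subsum in a given interval of length $1/7$. Call a part \emph{large} if it is at least $1/7$. For a set $X$ of large parts, let $|X|$ denote their sum, and let $X^c$ be the set of the remaining large parts.

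\subsection{Sums of large parts}
Let $g(t)=1/t$ for $t\ge1/7$ and $g(t)=0$ otherwise. With $g^{*n}$ denoting the $n$-fold additive convolution, set
\begin{equation*}
f(u)\coloneqq\sum_{n\ge1}\frac{g^{*n}(u)}{n!}.
\end{equation*}
Only finitely many terms are nonzero for each $u$. One has $f(u)=7\omega(7u)$, where $\omega$ is Buchstab's function, but we verify the bounds that we need directly.

\begin{lem}\label{lem:f}
The function $f$ has the following properties.
\begin{enumerate}
\item Let $\Omega$ be a measurable subset of $\{u\in[0,1]^m:u_1+\dots+u_m\le1\}$. The probability that there are disjoint nonempty sets $X_1,\dots,X_m$ of large parts with $(|X_1|,\dots,|X_m|)\in\Omega$ is at most $\int_\Omega f(u_1)\cdots f(u_m)\,du$.
\item We have $f(u)\le7$ for all $u$, and $f(u)\le4$ for $u\ge2/7$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:Palm}, the expected number of such tuples in which $X_i$ has $n_i$ elements is $\int_\Omega\prod_i\big(g^{*n_i}(u_i)/n_i!\big)\,du$. Summing over $n_1,\dots,n_m\ge1$ gives (a).

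Since $tg(t)$ is the indicator function of $[1/7,\infty)$, symmetry among the variables of the convolution shows that $ug^{*n}(u)=n\int_0^{u-1/7}g^{*(n-1)}(t)\,dt$ for $n\ge2$. Therefore
\begin{equation}\label{eq:delay}
uf(u)=1+\int_0^{u-1/7}f(t)\,dt,\qquad u\ge1/7.
\end{equation}
As $f$ vanishes below $1/7$, we get $f(u)=1/u\le7$ on $[1/7,2/7]$. On $[2/7,3/7]$, the tangent line inequality $\log y\le\log\frac74+\frac47y-1$ yields
\begin{equation*}
uf(u)=1+\log(7u-1)\le4u+\log\tfrac74-\tfrac47<4u.
\end{equation*}
Finally, suppose that $u>3/7$ and that $f\le4$ on $[2/7,u-1/7]$. By \eqref{eq:delay},
\begin{equation*}
uf(u)=\tfrac37f(\tfrac37)+\int_{2/7}^{u-1/7}f(t)\,dt\le\tfrac{12}{7}+4\big(u-\tfrac37\big)=4u.
\end{equation*}
Induction over intervals of length $1/7$ completes the proof of (b).
\end{proof}

\subsection{Missing an interval}
A partition whose subsums miss an interval of length $1/7$ must take one of three shapes.

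\begin{lem}\label{lem:shapes}
Let $1/7\le a\le3/7$ and $b=a+1/7$. Suppose that $\lambda\in\Delta$ has sum $1$ and has no subsum in $(a,b)$. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some part is at least $1-a$.
\item There are three disjoint nonempty sets of large parts, any two of which have combined sum at least $1-a$.
\item There are two disjoint sets of large parts, each with sum at least $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a set $X$ of large parts \emph{heavy} if $|X|\ge1-a$. We claim that if $|X|<b$, then $X^c$ is heavy. Indeed, $|X|$ is a subsum, so $|X|\le a$. Add to it the parts smaller than $1/7$, one at a time. If the running total is at most $a$, then the next total is less than $b$, and so it is again at most $a$. In the limit we obtain $1-|X^c|\le a$, as claimed.

Assume that (iii) fails. For every $X$, one of $|X|$ and $|X^c|$ is then less than $b$, so one of $X$ and $X^c$ is heavy. In particular, a heavy set exists. Choose one that is minimal under inclusion. If it has a single element, then (i) holds. Otherwise write it as a disjoint union $X\cup Y$ of nonempty sets, and put $Z=(X\cup Y)^c$. By minimality, neither $X$ nor $Y$ is heavy, so $X^c=Y\cup Z$ and $Y^c=X\cup Z$ are both heavy. The set $Z$ is nonempty because $Y$ is not heavy. Thus (ii) holds.
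\end{proof}

\begin{lem}\label{lem:window}
Let $1/4\le\rho\le1/2$, and put $a=(8\rho-1)/7$ and $b=8\rho/7$. Then
\begin{equation*}
\Prob\big(\lambda\text{ has a subsum in }(a,b)\big)\ge1-\beta(\rho).
\end{equation*}
\end{lem}

\begin{proof}
We have $1/7\le a\le3/7$, so it suffices to bound the probabilities of the three alternatives in Lemma~\ref{lem:shapes}. By Lemma~\ref{lem:Palm}, alternative (i) has probability at most
\begin{equation*}
\int_{1-a}^1\frac{dt}{t}=\log\frac{1}{1-a}.
\end{equation*}

For (ii), label the three sums so that $u_1\le u_2\le u_3$. Then $u_3\ge u_2\ge(1-a)/2\ge2/7$, and Lemma~\ref{lem:f}(b) gives $f(u_1)f(u_2)f(u_3)\le7\cdot4\cdot4$. The linear map
\[
(u_1,u_2,u_3)\longmapsto(u_2+u_3,\ u_1+u_3,\ u_1+u_2)
\]
has determinant $2$. It sends the triples allowed by (ii) into the simplex defined by $y_i\ge1-a$ and $y_1+y_2+y_3\le2$, whose volume is $(3a-1)_+^3/6$. Ordering the coordinates divides the volume by a further $6$. By Lemma~\ref{lem:f}(a), alternative (ii) has probability at most
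\begin{equation*}
112\cdot\frac{(3a-1)_+^3}{2\cdot6\cdot6}=\frac{14}{9}(3a-1)_+^3.
\end{equation*}

For (iii), the region $b\le u_1\le u_2$, $u_1+u_2\le1$ has area $(1-2b)_+^2/4$. On it we have $f(u_1)f(u_2)\le16$, since $b\ge2/7$. This alternative therefore has probability at most $4(1-2b)_+^2$. The three bounds add up to $\beta(\rho)$.
\end{proof}

\section{Weighted counts of primes}\label{sec:weights}

\subsection{The weights}\label{sec:defw}
Fix $0<\theta\le1/8$ and $\epsilon>0$. Choose an integer $J>1/\epsilon$ and pairwise disjoint nonempty open intervals
\begin{equation*}
I_1,\dots,I_J\subset\Big(\frac{\theta}{J+2},\frac{\theta}{J+1}\Big).
\end{equation*}
If $t_j\in I_j$ for each $j$ and $T=t_1+\dots+t_J$, then
\begin{equation}\label{eq:T}
t_j<\epsilon\qquad\text{and}\qquad\theta-\epsilon<T<\frac{J\theta}{J+1}.
\end{equation}
Let $\cR$ be the set of products $\ell_1\cdots\ell_J$ of primes with $\log\ell_j/\log x\in I_j$. Define
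\begin{equation*}
w(p)\coloneqq\#\{r\in\cR:r\mid p-1\},\qquad V\coloneqq\prod_{j=1}^J\int_{I_j}\frac{dt}{t}.
\end{equation*}
For a function $F$ on the primes, which may depend on $x$, we write
\begin{equation*}
\langle F\rangle\coloneqq\frac{1}{V\pi(x)}\sum_{p\le x}w(p)F(p).
\end{equation*}

\begin{lem}\label{lem:weights}
The weights have the following properties.
\begin{enumerate}
\item We have $0\le w(p)\le((J+2)/\theta)^J$ for all $p\le x$.
\item If a class function $\psi$ has level $\theta$, then $\langle\psi\rangle\to\av(\psi)$.
\item Let $t_j\in I_j$ for each $j$, and let $\rho-\theta<z<\rho+\epsilon$. Then $z+t_1+\dots+t_i$ lies in $(\rho-\epsilon,\rho+\epsilon)$ for some $0\le i\le J$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $p-1$ has at most $(J+2)/\theta$ prime factors above $x^{\theta/(J+2)}$. By Mertens' theorem,
\begin{equation}\label{eq:Mertens}
\sum_{r\in\cR}\frac{1}{\varphi(r)}\longrightarrow V.
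\end{equation}
Each $r\in\cR$ is at most $x^{J\theta/(J+1)}$, and for large $x$ it is coprime to any fixed integer. Thus (b) follows from \eqref{eq:level} after interchanging the sums over $p$ and $r$.

For (c), note that $z+T>\rho-\epsilon$ by \eqref{eq:T}. Take the least $i\ge0$ with $z+t_1+\dots+t_i>\rho-\epsilon$. If $i=0$, this sum is less than $\rho+\epsilon$ by hypothesis. Otherwise it is at most $\rho-\epsilon+t_i<\rho$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:primes}}
Take $\theta=1/8$, and abbreviate $\cD=\cD(x;\rho,\epsilon)$. We first show that
\begin{equation}\label{eq:goodmass}
\liminf_{x\to\infty}\,\langle\one_{\cD}\rangle\ge1-\beta(\rho).
\end{equation}
For $\lambda\in\Delta$, put
\[
W(\lambda)\coloneqq\prod_{j=1}^J\#\{i:\lambda_i\in I_j\}.
\]
Let $U\subset\Delta$ be the set of sequences with a subsum in $(\rho-\epsilon,\rho+\epsilon)$. The set $U$ and the intervals $I_j$ are open, so $W\one_U$ is lower semicontinuous. It is bounded for the same reason as $w$.

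A prime $3\le p\le x$ lies in $\cD$ if and only if $\lambda(p)\in U$. We also have $w(p)=W(\lambda(p))$ unless $p-1$ is divisible by the square of a prime above $x^{\theta/(J+2)}$, which happens for $O(x^{1-\theta/(J+2)})$ primes $p\le x$. Theorem~\ref{thm:PD} and the portmanteau theorem therefore give
\begin{equation}\label{eq:portmanteau}
\liminf_{x\to\infty}\,\langle\one_{\cD}\rangle\ge V^{-1}\,\Ex(W\one_U).
\end{equation}
Since the $I_j$ are disjoint, parts lying in different $I_j$ have different indices. Lemma~\ref{lem:Palm} thus yields
\begin{equation}\label{eq:afterPalm}
\Ex(W\one_U)=\int_{I_1\times\dots\times I_J}\Prob\big(t\cup(1-T)\lambda\in U\big)\,\frac{dt_1\cdots dt_J}{t_1\cdots t_J},
\end{equation}
where $t\cup(1-T)\lambda$ is the sequence obtained by inserting $t_1,\dots,t_J$ among the parts of $(1-T)\lambda$.

Let $a$ and $b$ be as in Lemma~\ref{lem:window}, and suppose that $\lambda$ has a subsum $y\in(a,b)$. By \eqref{eq:T}, we have $7/8<1-T<7/8+\epsilon$. The subsum $z=(1-T)y$ of $(1-T)\lambda$ then satisfies
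\begin{equation*}
\rho-\tfrac18=\tfrac78a<z<\tfrac78b+\epsilon=\rho+\epsilon,
\end{equation*}
and Lemma~\ref{lem:weights}(c) shows that $t\cup(1-T)\lambda\in U$. By Lemma~\ref{lem:window}, the probability in \eqref{eq:afterPalm} is at least $1-\beta(\rho)$ for every $t$. Hence $\Ex(W\one_U)\ge(1-\beta(\rho))V$, and \eqref{eq:goodmass} follows from \eqref{eq:portmanteau}.

We now remove the primes outside $\cP$. Apart from finitely many ramified primes, they form a Chebotarev set of density $1-\delta$. Lemmas~\ref{lem:eighth} and~\ref{lem:weights}(b) give $\langle1-\one_{\cP}\rangle\le1-\delta+o(1)$. Consequently,
\begin{equation*}
\langle\one_{\cP\cap\cD}\rangle\ge\langle\one_{\cD}\rangle-\langle1-\one_{\cP}\rangle\ge\delta-\beta(\rho)+o(1).
\end{equation*}
Since $\delta>\beta(\rho)$ and $w$ is bounded, we conclude that $\#(\cP\cap\cD)\gg\pi(x)$ for all large $x$. \qed

\begin{remark}
By Lemma~\ref{lem:Palm}, alternative (i) of Lemma~\ref{lem:shapes} has probability exactly equal to the first term of \eqref{eq:beta}, and it rules out every subsum in $(a,b)$. It corresponds to a prime factor of $p-1$ larger than about $x^{1-\rho}$. Sharpening Lemma~\ref{lem:window} could therefore lower the threshold in Theorem~\ref{thm:main} by less than $0.04$.
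\end{remark}

\section{Proof of Theorem~\ref{thm:generic} and Corollary~\ref{cor:SL}}\label{sec:generic}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Since $G$ is an inner form, $k'=k$. Let $\phi(h)$ be the number of fixed points of $h\in H$, so that $\delta(k)$ is the proportion of $h$ with $\phi(h)>0$. If $H$ is $j$-transitive, then the orbit-counting lemma, applied to ordered $j$-tuples of distinct points, gives
\begin{equation}\label{eq:moments}
\av\binom{\phi}{j}=\frac{1}{j!}.
\end{equation}

(a) The case $d\le4$ falls under \eqref{eq:known}. The groups $S_d$ with $d\ge5$ and $A_d$ with $d\ge6$ are $4$-transitive. For them, \eqref{eq:moments} and Bonferroni's inequality show that
\begin{equation*}
\delta(k)\ge1-\frac12+\frac16-\frac1{24}=\frac58.
\end{equation*}
In $A_5$, the elements without fixed points are the $24$ five-cycles, so $\delta(k)=3/5$. In all of these cases $\delta(k)>0.596$, and Theorem~\ref{thm:main} applies.

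(b) The listed types are those with $R\le3$. By Theorem~\ref{thm:main}, it suffices to have $\delta(k)\ge1/2$. If $H$ is doubly transitive, then $\av(\phi)=1$ and $\av(\phi^2)=2$ by \eqref{eq:moments}, and the Cauchy--Schwarz inequality gives $\delta(k)\ge1/2$.

Suppose now that $d$ is prime and $H$ is not doubly transitive. By Burnside's theorem \cite[\S3.5]{DM96}, $H$ is a group of affine transformations of $\F_d$ containing the translations. Write $|H|=de$. If $e=1$, then $H$ is abelian and \eqref{eq:known} applies. If $e\ge2$, then only the $d-1$ nontrivial translations lack a fixed point, so $\delta(k)=1-(d-1)/(de)>1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SL}]
The field $k$ has a real place and at least two archimedean places. Hence every subgroup of finite index in $\SL_m(\cO_k)$ is a congruence subgroup. This is due to Bass, Milnor, and Serre \cite{BMS67} for $m\ge3$, and to Serre \cite{Ser70} for $m=2$. Thus $s_n=C_n$, and we apply Theorem~\ref{thm:generic}(a) with $R=m/2$.
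\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

\subsection{Proof of part (a)}
Use the weights of Section~\ref{sec:defw} with $\theta=1/8$. By \eqref{eq:T}, every $p\le x$ with $w(p)>0$ lies in $\cD(x;1/8,\epsilon)$. By Lemmas~\ref{lem:eighth} and~\ref{lem:weights}, the set $\cP_\Gamma$ contains $\gg\pi(x)$ such primes. Lemma~\ref{lem:construction}(a) and \eqref{eq:optimum} now give
\begin{equation*}
\alpha_-(\Gamma)\ge Q\big(\tfrac12,\tfrac18\big)=\frac{7}{256(R+1/16)^2}\ge\frac{7}{16}\gamma(G),
\end{equation*}
since $\rho_G/2>1/16$. \qed

\subsection{Proof of part (b)}
Put $\rho=\rho_G$ and $\theta=1/(N^2+8R+4)$. We have $\theta\le1/48$ and
\[
\frac12-\rho=\frac{1}{4\big(R+\frac12+\sqrt{R(R+1)}\big)}>\frac{1}{8R+4}.
\]
It follows that
\begin{equation}\label{eq:theta}
\theta<\frac1{N^2},\qquad\rho-\theta>\frac13,\qquad\rho+\theta<\frac12.
\end{equation}

Call a Galois extension $M/\Q$ of degree at most $N$ \emph{exceptional} if there is an $\epsilon>0$ such that, for all large $x$, fewer than $x^{1-\epsilon}$ primes of $\cD(x;\rho,\epsilon)$ split completely in $M$. The same then holds for every smaller $\epsilon$. If $[K:\Q]\le N$ and $K$ is not exceptional, then $\alpha_+(\Gamma)=\gamma(G)$ by Lemma~\ref{lem:construction}(b), \eqref{eq:optimum}, and \eqref{eq:LN}. It remains to show that exceptional fields are scarce.

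\begin{lem}\label{lem:Bessel}
Let $M_1,\dots,M_m$ be exceptional fields such that $M_i\cap M_j$ is abelian over $\Q$ whenever $i\ne j$. Then each $M_i$ is nonabelian, and $m\le N/\theta$.
\end{lem}

\begin{proof}
Choose one $\epsilon>0$ that serves for all the $M_i$, and form the weights of Section~\ref{sec:defw} with this $\epsilon$ and the present $\theta$. For $p\le x$, define
\begin{equation*}
F(p)\coloneqq\#\{\ell:\ell\mid p-1,\ x^{\rho-\theta}<\ell<x^\rho\},\qquad\mu\coloneqq\log\frac{\rho}{\rho-\theta}>\frac{\theta}{\rho}>2\theta.
\end{equation*}
By \eqref{eq:theta}, we have $0\le F(p)\le2$. Each prime $\ell$ in this range exceeds every $r\in\cR$, so the moduli $r\ell$ are squarefree and distinct. They are at most $x^{\rho+\theta}$. A one-dimensional character $\psi$ of $\Gal(M_i/\Q)$ factors through an abelian extension, and so it has level $1/2$ by Lemma~\ref{lem:MM}. Using \eqref{eq:theta}, \eqref{eq:Mertens}, and Mertens' theorem for the sum over $\ell$, we obtain
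\begin{equation}\label{eq:linear}
\langle F\psi\rangle\longrightarrow\mu\av(\psi)\qquad(\dim\psi=1).
\end{equation}

If $w(p)F(p)>0$, then $p\in\cD(x;\rho,\epsilon)$, by Lemma~\ref{lem:weights}(c) with $z=\log\ell/\log x$. The regular character $\sum_\psi(\dim\psi)\psi$ of $\Gal(M_i/\Q)$ vanishes except at the primes that split completely. Since $M_i$ is exceptional and $wF$ is bounded, it follows that $\sum_\psi(\dim\psi)\langle F\psi\rangle\to0$. Let $X_i$ be the set of irreducible characters of $\Gal(M_i/\Q)$ of dimension greater than $1$, and put $c_\psi=\langle F\psi\rangle$. Subtracting the terms covered by \eqref{eq:linear}, we find that
\begin{equation*}
\sum_{\psi\in X_i}(\dim\psi)\,c_\psi\longrightarrow-\mu.
\end{equation*}
In particular, $X_i$ is nonempty, so $M_i$ is nonabelian. As $\sum_{\psi\in X_i}(\dim\psi)^2\le N$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:energy}
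\sum_{\psi\in X_i}|c_\psi|^2\ge\frac{\mu^2}{N}+o(1).
\end{equation}

View all of these as characters of $\Gal(\overline\Q/\Q)$. A representation that factors through both $M_i$ and $M_j$ factors through $M_i\cap M_j$, so the sets $X_i$ are pairwise disjoint. Let $X$ be their union. For $\psi,\psi'\in X$, the product $\overline\psi\psi'$ is a class function for a Galois field of degree at most $N^2$. It has level $\theta$ by Lemma~\ref{lem:MM} and \eqref{eq:theta}, so Lemma~\ref{lem:weights}(b) shows that $\langle\overline\psi\psi'\rangle\to\one_{\psi=\psi'}$. The $c_\psi$ are bounded, and therefore
\begin{equation*}
0\le\Big\langle\Big|F-\sum_{\psi\in X}c_\psi\overline\psi\Big|^2\Big\rangle=\langle F^2\rangle-\sum_{\psi\in X}|c_\psi|^2+o(1).
\end{equation*}
By \eqref{eq:linear}, we have $\langle F^2\rangle\le2\langle F\rangle=2\mu+o(1)$. Comparison with \eqref{eq:energy} gives $m\mu^2/N\le2\mu$, whence $m\le2N/\mu\le N/\theta$.
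\end{proof}

By Lemma~\ref{lem:Bessel}, there is a finite, possibly empty, family of exceptional fields that is maximal subject to having pairwise abelian intersections. Let $\cE$ be the set of all subfields of its members that are Galois and nonabelian over $\Q$. This set is finite. If $M$ is exceptional, then either $M$ belongs to the family, and hence to $\cE$, or its intersection with some member of the family is nonabelian. In both cases $M$ contains a member of $\cE$. Thus a Galois field $K$ of degree at most $N$ that contains no member of $\cE$ is not exceptional, and Theorem~\ref{thm:all}(b) follows. \qed

\end{document}
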